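# Corrupted sensing from one quadratic inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Foygel and Mackey on corrupted sensing, with no loss in any constant. A single quadratic inequality yields a lower bound for the matrix $[\Phi,\ I]$ on an arbitrary cone. Checking this inequality takes one line for the constrained programs and a few lines for the penalized program, where it also lowers the threshold. The only results quoted are Gaussian concentration and Gaussian integration by parts.

## 1. The theorem and its history

### Setting

Write $|\cdot|$ for the Euclidean norm and $r_+=\max(r,0)$. Throughout, $G\in\mathbb R^{n\times p}$, $g\in\mathbb R^p$, $h\in\mathbb R^n$ and $\nu\in\mathbb R$ are independent and have i.i.d. $N(0,1)$ entries.

Fix a signal $x^\star\in\mathbb R^p$, a corruption $v^\star\in\mathbb R^n$, and norms $f_1$ on $\mathbb R^p$ and $f_2$ on $\mathbb R^n$. We observe
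$$y=\Phi x^\star+v^\star+z,\qquad \Phi=G/\sqrt n,\qquad |z|\le\delta,$$
where $z$ may depend on $\Phi$. Over the pairs $(x,v)$ with $|y-\Phi x-v|\le\delta$, we solve one of the following programs.

* **(C), constrained.** Minimize $f_1(x)$ subject to $f_2(v)\le f_2(v^\star)$, or minimize $f_2(v)$ subject to $f_1(x)\le f_1(x^\star)$.
* **(P), penalized.** Minimize $t_1f_1(x)+t_2f_2(v)$, for fixed $t_1,t_2\ge0$. This is the objective $f_1+\lambda f_2$ with $\lambda=t_2/t_1$, written so that $t_1=0$ also makes sense.

The tangent cone at the signal is
$$T_1=\{a: f_1(x^\star+ca)\le f_1(x^\star)\text{ for some }c>0\},$$
and $T_2$ is defined likewise from $f_2$ and $v^\star$. The scaled subdifferentials $A_1=t_1\,\partial f_1(x^\star)$ and $A_2=t_2\,\partial f_2(v^\star)$ are nonempty and compact. Define the Gaussian complexity $\omega_1\ge 0$ and the Gaussian distance $\eta_1\ge 0$ by
$$\omega_1^2=\mathbb E\Big(\sup_{a\in T_1,\ |a|\le1}\langle g,a\rangle\Big)^2,\qquad \eta_1^2=\mathbb E\operatorname{dist}(g,A_1)^2 .$$
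Define $\omega_2,\eta_2$ likewise from $h,T_2,A_2$. Put $c_0=1/\sqrt2+1/\sqrt{2\pi}$.

**Theorem.** *Let*
$$\tau=\begin{cases}\sqrt{\omega_1^2+\omega_2^2}+c_0&\text{for (C)},\\[3pt] \eta_1+\sqrt{\eta_1^2+\eta_2^2}+\tfrac32\sqrt{2\pi}+c_0&\text{for (P)}.\end{cases}$$
*Suppose that $\epsilon>0$ and $u:=\sqrt n-\tau-\epsilon\sqrt n\ge0$. Then, with probability at least $1-e^{-u^2/2}$, for every $z$ with $|z|\le\delta$, every solution $(\hat x,\hat v)$ satisfies*
$$\sqrt{|\hat x-x^\star|^2+|\hat v-v^\star|^2}\le 2\delta/\epsilon .$$

### Previous results

Foygel and Mackey [FM, Theorems 1 and 2] proved this statement with
$$u=\mu_n-\tau-\epsilon\sqrt n,\qquad \mu_n=\mathbb E|h|\le\sqrt n .$$
They have the same $\tau$ for (C), and the larger value
$$\tau=2\eta_1+\eta_2+3\sqrt{2\pi}+c_0$$
for (P). The theorem above therefore contains both of their theorems. Their proof extends the analysis of uncorrupted measurements in [CRPW] and rests on Gordon's min–max comparison theorem [G85].

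To my knowledge, theirs is the only earlier proof of these statements at full strength. Later work goes in other directions.

* Chen and Liu [CL] treat these programs in a unified way for sub-Gaussian matrices. They use Talagrand's majorizing measure theorem, and their thresholds contain an unspecified multiplicative constant.
* Zhang, Liu and Lei [ZLL] show that the noiseless threshold for (C) is sharp.
* Sun, Cui and Liu [SCL] locate the phase transitions of (C) and (P) using Gordon's theorem. They treat only $\delta=0$, and their failure bound for (C) has the form $2e^{-u^2/4}$.
* Thompson and Dalalyan [TD] prove related lower bounds for sparse models, with explicit but non-sharp constants.

### What is new

The new step is Proposition 2. It turns the quadratic inequality $(\star)$ into a stability bound on an arbitrary cone, by a three-line calculation. This replaces the two separate estimates that make up most of the proof in [FM]. The smaller threshold for (P), and $\sqrt n$ in place of $\mu_n$, are by-products.

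As in [CRPW, FM], we reduce recovery to a restricted singular value, bound its mean by Gaussian comparison, and apply concentration. The comparison, Lemma 1, is known. We prove it directly, so Gordon's theorem is not needed.

### The two facts we quote

**Concentration** [BLM, Theorem 5.6]. If $F$ is a 1-Lipschitz function of a standard Gaussian vector and $u\ge0$, then each of the events $F\ge\mathbb EF+u$ and $F\le\mathbb EF-u$ has probability at most $e^{-u^2/2}$.

**Integration by parts, in interpolation form** [V, §7.2]. Let $U,V$ be independent centered Gaussian vectors with covariance matrices $\Sigma_U,\Sigma_V$. Let $F$ be smooth and bounded, with bounded first and second derivatives. Then
$$\mathbb EF(U)-\mathbb EF(V)=\frac12\int_0^1\mathbb E\,\big\langle\Sigma_U-\Sigma_V,\ \nabla^2F\big(\sqrt\theta\,U+\sqrt{1-\theta}\,V\big)\big\rangle\,d\theta, \tag{1}$$
where the bracket is the entrywise inner product of matrices.

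## 2. A lower bound on an arbitrary cone

The first lemma is a form of Gordon's inequality [G88] and appears as [FM, Lemma 5]. The proof below is the usual interpolation proof of Slepian's lemma (see [K] and [V, §7.2]), applied to vectors instead of scalars. Related comparisons for families of Lipschitz functions appear in [Kh].

**Lemma 1.** *Take finitely many pairs $(a_i,c_i)\in\mathbb R^p\times\mathbb R^n$ with $\alpha_i:=|a_i|\le1$, and put*
$$M=\min_i|Ga_i+c_i|,\qquad Q=\min_i\big(|c_i-\alpha_ih|-\langle g,a_i\rangle\big).$$
*Then $\mathbb EM\ge\mathbb EQ_+-1/\sqrt{2\pi}$.*

*Proof.* Consider the vectors $U_i=(Ga_i,\ \alpha_i\nu)$ and $V_i=-(\alpha_ih,\ \langle g,a_i\rangle)$ in $\mathbb R^n\times\mathbb R$. Stack them as $U=(U_i)$ and $V=(V_i)$. The $(i,j)$ block of $\Sigma_U-\Sigma_V$ is
$$\Delta_{ij}\begin{pmatrix}-I_n&0\\0&1\end{pmatrix},\qquad\text{where }\ \Delta_{ij}=\alpha_i\alpha_j-\langle a_i,a_j\rangle\ge0\ \text{ and }\ \Delta_{ii}=0 .$$

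For $\gamma>0$ let $\psi_i(w,r)=\sqrt{|w+c_i|^2+\gamma}+r$. Its gradient has the form $(q_i,1)$ with $|q_i|\le1$. Let $\phi:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\phi'$ compactly supported. Put $F=\prod_i\phi(\psi_i)$, where $\psi_i$ acts on the $i$th block. The bracket in (1) equals
$$\sum_{i\ne j}\Delta_{ij}\,\big(1-\langle q_i,q_j\rangle\big)\,\phi'(\psi_i)\,\phi'(\psi_j)\prod_{k\ne i,j}\phi(\psi_k)\ \ge\ 0,$$
so $\mathbb EF(U)\ge\mathbb EF(V)$.

Let $\gamma\to0$, and then let $\phi$ tend pointwise to the indicator of $(\ell,\infty)$. Bounded convergence gives
$$\mathbb P(Q>\ell)\le\mathbb P\Big(\min_i\big(|Ga_i+c_i|+\alpha_i\nu\big)>\ell\Big)\le\mathbb P(M+\nu_+>\ell).$$
Integrate over $\ell>0$ and use $\mathbb E\nu_+=1/\sqrt{2\pi}$. ∎

To motivate the main step, take a unit vector $(a,b)$ and suppose that $|h|^2=n$. Squaring shows that $\big|\sqrt n\,b-|a|h\big|-\langle g,a\rangle$ is nonnegative exactly when $(\star)$ below holds with $\rho=\sqrt n$. The point is that if $(\star)$ holds with a smaller $\rho>0$, then this quantity is at least the slack $\sqrt n-\rho$.

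**Proposition 2.** *Let $\Omega$ be a nonempty subset of the unit sphere of $\mathbb R^p\times\mathbb R^n$. Let $R=R(g,h)\ge0$ be integrable. Suppose that, for all $g,h$ and all $\rho>R(g,h)$,*
$$\langle g,a\rangle_+^2+2\rho\,|a|\,\langle h,b\rangle\le\rho^2\qquad\text{for all }(a,b)\in\Omega. \tag{$\star$}$$
*Then*
$$\mathbb E\inf_{(a,b)\in\Omega}|Ga+\sqrt n\,b|\ \ge\ \sqrt n-\mathbb ER-c_0 .$$

*Proof.* By dominated convergence along a countable dense subset, we may assume that $\Omega$ is finite. Let $Q$ be as in Lemma 1, for the pairs $(a,\sqrt n\,b)$ with $(a,b)\in\Omega$.

Put $\kappa=(n-|h|^2)_+/\sqrt n$. Since $n-|h|^2$ has mean $0$ and variance $2n$, the mean of its positive part is at most $\frac12\sqrt{2n}$. Hence $\mathbb E\kappa\le1/\sqrt2$.

Fix $g,h$ and $\rho>R$, and put $s=\sqrt n-\kappa-\rho$. Suppose that $s>0$. For $(a,b)\in\Omega$ and $Y=\langle g,a\rangle_+$, condition $(\star)$ reads $2|a|\langle h,b\rangle\le\rho-Y^2/\rho$. Therefore
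$$\begin{aligned}
\big|\sqrt n\,b-|a|h\big|^2&=n-|a|^2\,(n-|h|^2)-2\sqrt n\,|a|\,\langle h,b\rangle\\
&\ge\sqrt n\,\big(s+Y^2/\rho\big)\\
&\ge(s+\rho)\big(s+Y^2/\rho\big)\ \ge\ (s+Y)^2 ,
\end{aligned}\tag{2}$$
where the last step is the Cauchy–Schwarz inequality. Thus $Q\ge s$.

It follows that $Q_+\ge s$ whatever the sign of $s$. Letting $\rho\downarrow R$ gives $Q_+\ge\sqrt n-\kappa-R$. Take expectations and apply Lemma 1. ∎

## 3. Proof of the theorem

### Reduction to $(\star)$

The true pair is feasible, so a solution has objective value at most that of the true pair. Hence the error $(\hat x-x^\star,\hat v-v^\star)$ lies in the deterministic cone
$$K=\begin{cases}T_1\times T_2&\text{for (C)},\\[3pt] \big\{(a,b):\ \max_{w\in A_1}\langle w,a\rangle+\max_{w\in A_2}\langle w,b\rangle\le0\big\}&\text{for (P)}.\end{cases}$$
For (P) this is the subgradient inequality. If $K=\{0\}$ there is nothing to prove. Otherwise let $\Omega$ be the set of unit vectors in $K$, and let
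$$M=\inf_{(a,b)\in\Omega}|Ga+\sqrt n\,b| .$$

Feasibility of both pairs gives $|\Phi(\hat x-x^\star)+(\hat v-v^\star)|\le2\delta$. So on the event $M\ge\epsilon\sqrt n$, which does not involve $z$, the error has norm at most $2\delta/\epsilon$.

Since $|a|\le1$ on $\Omega$, the variable $M$ is a 1-Lipschitz function of the entries of $G$. By concentration, it suffices to prove $\mathbb EM\ge\sqrt n-\tau$. By Proposition 2, it suffices to verify $(\star)$ for some $R$ with $\mathbb ER\le\tau-c_0$.

Below, $(a,b)\in\Omega$, $\alpha=|a|$ and $\beta=|b|$, so that $\alpha^2+\beta^2=1$.

### The constrained programs

Let $W_1,W_2\ge0$ be the suprema in the definitions of $\omega_1,\omega_2$, and take $R=\sqrt{W_1^2+W_2^2}$. For $\rho>R$, the AM–GM inequality gives
$$\langle g,a\rangle_+^2+2\rho\alpha\langle h,b\rangle\ \le\ \alpha^2W_1^2+2(\alpha W_2)(\beta\rho)\ \le\ \alpha^2R^2+\beta^2\rho^2\ \le\ \rho^2. \tag{3}$$
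By Jensen's inequality, $\mathbb ER\le\sqrt{\omega_1^2+\omega_2^2}$. This proves the theorem for (C).

### The penalized program

Let $d_1=\operatorname{dist}(g,A_1)$, $d_2=\operatorname{dist}(h,A_2)$ and $D_i=\max(d_i,\eta_i)$. Take
$$R=D_1+\sqrt{D_1^2+D_2^2}.$$
Each $d_i$ is 1-Lipschitz and has mean at most $\eta_i$. Concentration gives
$$\mathbb E(D_i-\eta_i)\le\int_0^\infty e^{-r^2/2}\,dr=\tfrac12\sqrt{2\pi}.$$
By the triangle inequality, $\mathbb ER\le\eta_1+\sqrt{\eta_1^2+\eta_2^2}+\frac32\sqrt{2\pi}=\tau-c_0$.

To verify $(\star)$, put $\sigma=\max_{w\in A_2}\langle w,b\rangle$, so that $\max_{w\in A_1}\langle w,a\rangle\le-\sigma$. Comparing $g$ and $h$ with their nearest points in $A_1$ and $A_2$ gives, for all $g,h$,
$$\langle g,a\rangle\le\alpha d_1-\sigma,\qquad\langle h,b\rangle\le\beta d_2+\sigma .$$
Taking expectations gives $0\le\alpha\eta_1-\sigma$ and $0\le\beta\eta_2+\sigma$. Hence $\langle g,a\rangle_+\le\alpha D_1-\sigma$ and $\langle h,b\rangle_+\le\beta D_2+\sigma$. Adding these,
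$$\langle g,a\rangle_++\langle h,b\rangle_+\le L:=\alpha D_1+\beta D_2 .$$

Both $(\alpha,\beta)$ and $(\alpha^2-\beta^2,\,2\alpha\beta)$ are unit vectors. By Cauchy–Schwarz, $L\le R$ and
$$2\alpha L=D_1+(\alpha^2-\beta^2)D_1+2\alpha\beta D_2\le R .$$
For $\rho>R$ we have $\langle g,a\rangle_+\le L\le\rho$, and so
$$\langle g,a\rangle_+^2+2\rho\alpha\langle h,b\rangle\ \le\ \rho\big(\langle g,a\rangle_++2\alpha\langle h,b\rangle_+\big)\ \le\ \rho\max(L,2\alpha L)\ \le\ \rho^2. \tag{4}$$
This proves the theorem for (P). ∎

When $\delta=0$ and $\sqrt n>\tau$, letting $\epsilon\downarrow0$ gives exact recovery with probability at least $1-e^{-(\sqrt n-\tau)^2/2}$. This contains the noiseless statements of [FM].

## 4. Comparison with the original proof

The proof in [FM, Appendices C and D] passes through two intermediate theorems and four lemmas, in addition to Gordon's theorem. The table shows what replaces each part.

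| Task | In [FM] | Here |
|---|---|---|
| Gaussian comparison | Lemma 5 introduces a dual variable and quotes Gordon's min–max theorem. | Lemma 1 is proved from (1), with one index and no min–max. |
| Lower bound for $Q$ | Theorems 3 and 4 bound it separately, by different methods. | The single calculation (2) serves every cone. |
| Constrained case | A minimization with nested square roots remains. Lemma 6 handles it by a boundary case, a rescaling and a further two-variable inequality. | Line (3). |
| Penalized case | Four sign patterns, an eleven-step chain of estimates, and Lemma 8. | One averaging step, one tail integral and line (4). |
| Fluctuation of $\lvert h\rvert$ | Lemma 7 needs the fine estimate $\mu_n\ge\sqrt n-1/(4\sqrt n)$. | The variance of $\lvert h\rvert^2$ is $2n$. |

Foygel and Mackey also asked whether the penalized threshold can be brought closer to the constrained one. Our leading term $\eta_1+\sqrt{\eta_1^2+\eta_2^2}$ is a step in that direction. We do not claim that it is optimal.
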